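\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Hidden symmetries and the adjoint representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\qedsymbol}{$\diamond$}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1 }}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}
\maketitle

\section{Introduction}

Let $M=\Gamma\backslash X$ be a closed, irreducible, locally symmetric
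manifold of noncompact type and of dimension $n>2$, with universal cover
$X$ and deck group $\Gamma$. Farb and Weinberger \cite{FW1} showed that
if $M$ is arithmetic, then its locally symmetric metric can be recognized
among all Riemannian metrics from the isometries of finite covers. We
give a short proof of their theorem, in which harmonic maps are replaced
by an inequality for commutators of matrices.

For a Riemannian metric $h$ on $M$, let $I_h$ be the isometry group of
its lift to $X$. If $h$ is locally symmetric of noncompact type, then
$-\Ric(h)$ is an $I_h$-invariant metric, obtained from $h$ by rescaling
the irreducible factors of $X$. We may therefore normalize the given
locally symmetric metric $g_{loc}$ by $\Ric(g_{loc})=-g_{loc}$. Put
$G=I_{g_{loc}}$. Its identity component $G^0$ has finite index, and is a
product of noncompact simple groups with trivial center. We write
$h\sim g_{loc}$ if $h$ is isometric to a metric on $M$ obtained from
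$g_{loc}$ by rescaling the irreducible factors of $X$. As in \cite{FW1},
uniqueness up to homothety refers to this relation.

\runin{Hidden symmetries.}
A {\em hidden symmetry} of $(M,h)$ is an isometry of a finite cover
which covers no isometry of $M$. Such a symmetry reappears in infinitely
many higher covers, and it can be composed with deck transformations. As
is implicit in \cite{FW1}, these repetitions are not counted. In terms of
lifts to $X$, this reads as follows.

\begin{definition}[Counting hidden symmetries]
An element of $I_h$ is {\em hidden} if it normalizes some finite index
subgroup of $\Gamma$ but does not normalize $\Gamma$. The {\em number of
hidden symmetries} $\nu(h)$ is the number of cosets
$\Gamma a\subset I_h$ which contain a hidden element.
\end{definition}

\begin{theorem}[Farb--Weinberger \cite{FW1}]
\label{thm:main}
Let $M$ be as above.
\begin{enumerate}
\item If $M$ is arithmetic, then a metric $h$ on $M$ has $\nu(h)=\infty$
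if and only if $h\sim g_{loc}$.
\item If $M$ is not arithmetic, then $\nu(h)\leq\nu(g_{loc})<\infty$ for
every metric $h$ on $M$, and $\nu(h)=\nu(g_{loc})$ for uncountably many
homothety classes of metrics.
\end{enumerate}
\end{theorem}

The heart of the matter is that a metric with $\nu(h)=\infty$ is locally
symmetric. Since $\nu(h)\leq[I_h:\Gamma]$, this follows from a stronger
statement, which we will prove directly.

\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
For every metric $h$ on $M$, either $[I_h:\Gamma]<\infty$, or $h$ is
locally symmetric of noncompact type.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{FW1} starts from the
existence and uniqueness theorems of Eells--Sampson and Hartman for
harmonic maps, and then builds an action of $G$ by a limiting argument.
Theorem \ref{thm:dichotomy} is due to Eberlein \cite{Eb1,Eb2} when $h$ is
nonpositively curved. Farb and Weinberger \cite{FW2} obtained the general
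case from their structure theory for aspherical manifolds. Far-reaching
results on locally compact groups containing $\Gamma$ as a lattice are in
\cite{Fu,BFS}. The closest argument to ours is that of Avramidi
\cite[\S5]{Av}, which develops the methods of \cite{FW2} and also covers
finite volume. It eliminates compact normal subgroups of $I_h$ in stages,
using the triviality of homotopically trivial periodic maps. It then
eliminates the radical by a theorem of Prasad on lattices in general Lie
groups, and controls the group of components by splitting a group
extension.

The idea here is to conjugate the adjoint representation of $I_h$ until
it degenerates to block diagonal form. The group $\Gamma$ stays discretely
embedded in the limit, and this forces the limit to be faithful on all of
$I_h$. This one fact disposes of the radical, the center and the group of
components together. It rests on three lemmas, each proved in a paragraph
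in \S\ref{sec:lemmas}.

\runin{Remarks.}
\begin{enumerate}
\item The ingredients are classical; what we contribute is the way they
are combined. Lemma \ref{lem:limit} is a case of Chuckrow's theorem
\cite{Ch} as generalized by Goldman and Millson \cite[Lemma 1.1]{GM}. Its
commutator estimate, and the device of shrinking an abelian normal
subgroup, go back to Bieberbach, Zassenhaus and Auslander; see
\cite[Ch.~VIII]{Ra}. Lemma \ref{lem:compact} is a smooth case of Newman's
theorem, for which proofs by degree are well known \cite{Ne,Dr}; compare
\cite[\S2]{FW1} and \cite[Claim II]{FW2}. The final dimension count and
our use of Mostow rigidity are as in \cite[\S5]{Av}. Finding hidden
symmetries in conjugates of $\Gamma$ is an idea of \cite{FW1}.

\item The theorems of Mostow and Margulis play no part in the proof of
Theorem \ref{thm:dichotomy}. Both are inputs in \cite{FW1}, and we use
them to deduce Theorem \ref{thm:main}. Margulis's theorem cannot be
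avoided: Theorem \ref{thm:main}(2) and Proposition \ref{prop:exist} below
imply that $\Gamma$ is arithmetic whenever its commensurator is dense.
\end{enumerate}

\runin{Results we quote.}
Besides textbook Lie theory and geometry, the proof of Theorem
\ref{thm:dichotomy} uses the following.
\begin{itemize}
\item (Myers--Steenrod \cite{MS}) $I_h$ is a Lie group acting smoothly
and properly on $X$. Thus the torsion-free group $\Gamma$ is discrete and
cocompact in $I_h$.
\item (Borel density \cite[Ch.~V]{Ra}) $\Gamma\cap G^0$ is Zariski dense
in the adjoint group $G^0$. Being irreducible, it meets every proper
closed normal subgroup of $G^0$ trivially.
\item (Cartan \cite[Ch.~VI]{He}) Let $L$ be a connected semisimple Lie
group with trivial center and no compact factors. Every compact subgroup
lies in a maximal one $K$. The group $K$ is connected, $L/K$ is
contractible, and every $L$-invariant metric on $L/K$ is symmetric of
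noncompact type.
\end{itemize}
To deduce Theorem \ref{thm:main} we also use the following.
\begin{itemize}
\item (Mostow \cite{Mo}) Let $\Gamma_i\backslash X_i$, $i=1,2$, be closed
locally symmetric manifolds of noncompact type with $\Ric=-g$, the first
irreducible and of dimension $>2$. Every isomorphism
$\Gamma_1\to\Gamma_2$ is conjugation by a unique isometry $X_1\to X_2$.
\item (Borel, Margulis; see \cite[Ch.~IX]{Ma}, \cite[\S6.2]{Zi}) Let
$\Delta$ be the commensurator of $\Gamma$ in $G$. If $\Gamma$ is
arithmetic, then $\Delta\cap G^0$ is dense in $G^0$. Otherwise
$[\Delta:\Gamma]<\infty$.
\item (Bochner) A closed manifold of negative Ricci curvature has finite
isometry group.
\end{itemize}

\section{Three lemmas}
\label{sec:lemmas}

Fix a metric $h$ and write $I=I_h$. Passing to a finite cover of $M$
changes neither $I$ nor the assertion of Theorem \ref{thm:dichotomy}. So
in this section and in \S\ref{sub:dichotomy} we assume that
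$\Gamma\subset G^0$.

\begin{lemma}[Test conjugates]
\label{lem:test}
There is a finite set $F\subset\Gamma$ with the following property: if
$s,z\in\Gamma$, $s\neq1$, and $z$ commutes with $fsf^{-1}$ for all
$f\in F$, then $z=1$.
\end{lemma}

\begin{proof}
The adjoint representation places $G^0$ in a matrix algebra $E$. Let
$c_g\in\End(E)$ be conjugation by $g$. Choose a finite $F\subset\Gamma$
so that the $c_f$, $f\in F$, have the same linear span as all the
$c_\gamma$, $\gamma\in\Gamma$. By Zariski density this span contains
$c_g$ for every $g\in G^0$. So if $z$ commutes with each $c_f(s)$, it
centralizes the whole conjugacy class of $s$ in $G^0$. The centralizer of
this class is a closed normal subgroup of $G^0$, and it is proper because
$s$ is not central. Hence $z=1$.
\end{proof}

Call a homomorphism $\pi:\Gamma\to\GL_d(\R)$ a {\em discrete embedding}
if there is no sequence $\gamma_j\neq1$ with $\pi(\gamma_j)\to1$. Compact
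subsets of $\GL_d(\R)$ then have finite preimage, for if $\pi(\gamma_j)$
converged with the $\gamma_j$ distinct, we would have
$\pi(\gamma_j^{-1}\gamma_{j+1})\to1$.

\begin{lemma}[Limits stay discrete]
\label{lem:limit}
Suppose that discrete embeddings $\pi_t:\Gamma\to\GL_d(\R)$, $t>0$,
converge pointwise to a homomorphism $\pi_0:\Gamma\to\GL_d(\R)$ as
$t\to0$. Then $\pi_0$ is a discrete embedding.
\end{lemma}

\begin{proof}
If not, there is $s\neq1$ with $\|\pi_0(fsf^{-1})-1\|<1/4$ for all
$f\in F$, in the operator norm. These finitely many inequalities also
hold for some $\pi_t$ with $t>0$; identify $\Gamma$ with its image under
this $\pi_t$. The ball $\|g-1\|\leq1/4$ is a compact subset of
$\GL_d(\R)$ on which $\|g^{-1}\|\leq4/3$. Among the finitely many
nontrivial elements of $\Gamma$ in this ball, let $z$ be closest to $1$.
For $w=fsf^{-1}$ with $f\in F$, we have
$$zwz^{-1}w^{-1}-1=\bigl((z-1)(w-1)-(w-1)(z-1)\bigr)z^{-1}w^{-1}.$$
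The right side has norm at most
$2\cdot\frac14\cdot(\frac43)^2\,\|z-1\|=\frac89\|z-1\|$. By the choice of
$z$, each of these commutators is trivial. This contradicts Lemma
\ref{lem:test}.
\end{proof}

\begin{lemma}[Compact normal subgroups]
\label{lem:compact}
Every compact normal subgroup $N$ of $I$ is trivial.
\end{lemma}

\begin{proof}
The $g_{loc}$-diameter of the orbit $Nx$ is a locally bounded,
$\Gamma$-invariant function of $x$, so it is bounded. Identify $X$ with
$\R^n$ by an exponential map of $g_{loc}$. By nonpositive curvature,
Euclidean distances are at most $g_{loc}$-distances, so the orbits of $N$
also have uniformly bounded Euclidean diameter. If the compact Lie group
$N$ is nontrivial, it has an element $k$ of prime order $p$. Set
$$u(x)=\frac1p\bigl(x+k(x)+\dots+k^{p-1}(x)\bigr).$$
The smooth maps $u$ and $k$ are at bounded distance from the identity, so
they are proper and have degree one. In particular $k$ preserves
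orientation. Let $y$ be a regular value of $u$. Since $u\circ k=u$, the
map $k$ permutes the finite set $u^{-1}(y)$, preserving the sign of
$\det Du$. These signs add up to $1$, which is not a multiple of $p$, so
$k$ fixes some $x\in u^{-1}(y)$. Now $Du_x\circ Dk_x=Du_x$ gives
$Dk_x=1$. As $k$ is an isometry of $h$, it follows that $k=1$, a
contradiction.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm:dichotomy}}
\label{sub:dichotomy}

If $I$ is discrete, then its cocompact subgroup $\Gamma$ has finite
index. So suppose that the identity component $I^0$ is nontrivial, and
let $\mathfrak i$ be its Lie algebra. The normal subgroup
$\Gamma_0=\Gamma\cap I^0$ of $\Gamma$ is cocompact in $I^0$, because
$\Gamma_0\backslash I^0$ is a component of $\Gamma\backslash I$. By Lemma
\ref{lem:compact} the group $I^0$ is noncompact, so $\Gamma_0$ contains
an element $s\neq1$.

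\runin{Step 1: The adjoint representation embeds the lattice discretely.}
Consider $\Ad:I\to\GL(\mathfrak i)$, and suppose that $\Ad(\gamma_j)\to1$
with $\gamma_j\in\Gamma$. Every $w\in I^0$ is a product of exponentials,
so $\gamma_jw\gamma_j^{-1}\to w$. If $w\in\Gamma_0$, this sequence lies
in the discrete group $\Gamma$, and so is eventually equal to $w$. Thus
for large $j$ the element $\gamma_j$ commutes with $fsf^{-1}$ for all
$f\in F$. By Lemma \ref{lem:test}, $\gamma_j=1$.

\runin{Step 2: Degenerating the adjoint representation.}
Let $\mathfrak a$ be the last nonzero term in the derived series of the
radical of $\mathfrak i$, or $\mathfrak a=0$ if $\mathfrak i$ is
semisimple. This is an abelian ideal preserved by $\Ad(I)$. Extend a
basis of $\mathfrak a$ to a basis of $\mathfrak i$, and for $g\in I$
write
$$\Ad(g)=\begin{pmatrix}A&B\\0&D\end{pmatrix},\qquad
\pi_t(g)=\begin{pmatrix}A&tB\\0&D\end{pmatrix}.$$
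Each $\pi_t$, $t\geq0$, is a continuous representation of $I$, and for
$t>0$ it is conjugate to $\Ad$. By Step 1 and Lemma \ref{lem:limit}, the
restriction of $\pi_0$ to $\Gamma$ is a discrete embedding.

Write $I=\Gamma C$ with $C$ compact. If $\gamma c\in\ker\pi_0$ with
$\gamma\in\Gamma$ and $c\in C$, then $\pi_0(\gamma)\in\pi_0(C)^{-1}$,
which leaves finitely many choices for $\gamma$. So $\ker\pi_0$ is
compact, and by Lemma \ref{lem:compact} it is trivial. But $\ker\pi_0$
contains $\ker\Ad$. It also contains $\exp\mathfrak a$, since
$[\mathfrak a,\mathfrak a]=0$ and
$[\mathfrak a,\mathfrak i]\subset\mathfrak a$. Hence {\em $\Ad$ is
injective on $I$, and $\mathfrak i$ is semisimple.}

\runin{Step 3: Counting dimensions.}
By Step 2, $I^0$ is semisimple with trivial center. It has no compact
factors, as their product would be normal in $I$. By semisimplicity
$\Ad(I^0)$ has finite index in $\Aut(\mathfrak i)$. Since $\Ad$ is
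injective, $I^0$ has finite index in $I$, and so $\Gamma_0$ has finite
index in $\Gamma$.

Let $H$ be the stabilizer in $I^0$ of any point $x\in X$, and let
$K\supset H$ be a maximal compact subgroup of $I^0$. The closed
aspherical manifolds $\Gamma_0\backslash X$ and
$\Gamma_0\backslash I^0/K$ have the same fundamental group, hence the
same mod $2$ homology, hence the same dimension. Therefore
$$n\ \geq\ \dim(I^0x)\ =\ \dim I^0/H\ \geq\ \dim I^0/K\ =\ n.$$
Thus every orbit is open, so $I^0$ acts transitively on $X$. Also $H=K$,
since $K$ is connected. So the lift of $h$ is an invariant metric on
$X=I^0/K$, and is therefore symmetric of noncompact type. \qed

\subsection{Producing hidden symmetries}

From now on $\Gamma$ need not lie in $G^0$.

\begin{proposition}[Dense commensurators]
\label{prop:exist}
If $\Delta\cap G^0$ is dense in $G^0$ and $h\sim g_{loc}$, then
$\nu(h)=\infty$.
\end{proposition}

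\begin{proof}
We may assume that $h$ is obtained from $g_{loc}$ by rescaling factors,
so that $G^0\subset I_h$. Fix $\gamma\neq1$ in $\Gamma\cap G^0$. For
$c\in\Delta\cap G^0$, the largest normal subgroup of $c\Gamma c^{-1}$
contained in $\Gamma\cap c\Gamma c^{-1}$ has finite index in $\Gamma$,
and $c\gamma c^{-1}$ normalizes it. So $c\gamma c^{-1}$ either is hidden
or lies in the normalizer $N_{I_h}(\Gamma)$. By Bochner's theorem,
$N_{I_h}(\Gamma)/\Gamma=\Isom(M,h)$ is finite.

If $\nu(h)$ were finite, all these conjugates would lie in finitely many
cosets of $\Gamma$, whose union is closed and discrete. By density this
union would contain the whole conjugacy class of $\gamma$ in $G^0$. That
class is connected, so $\gamma$ would be central in $G^0$, a
contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose for a moment that $[I_h:\Gamma]=\infty$. By Theorem
\ref{thm:dichotomy}, $h$ is locally symmetric of noncompact type. Mostow
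rigidity, applied to the identity of $\Gamma$, then gives an isometry
\begin{equation}
\label{eq:mostow}
\varphi:(X,-\Ric(h))\longrightarrow(X,g_{loc})
\quad\mbox{commuting with }\Gamma. \tag{$*$}
\end{equation}
In particular $h\sim g_{loc}$.

\runin{Non-arithmetic case.}
We claim that for every $h$ there is an injective homomorphism
$\rho:I_h\to G$ which is the identity on $\Gamma$. If
$[I_h:\Gamma]=\infty$, take $\rho(a)=\varphi a\varphi^{-1}$ with
$\varphi$ as in \eqref{eq:mostow}. Otherwise some finite index subgroup
$\Gamma'\subset\Gamma$ is normal in $I_h$. By Mostow rigidity, for each
$a\in I_h$ there is a unique $\rho(a)\in G$ inducing the same
automorphism of $\Gamma'$ as $a$. By uniqueness, $\rho$ is a homomorphism
and is the identity on $\Gamma$. Its kernel meets $\Gamma$ trivially, so
it is finite, and hence trivial by Lemma \ref{lem:compact}. This proves
the claim.

Such a $\rho$ takes hidden elements to hidden elements, and distinct
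cosets of $\Gamma$ to distinct cosets. Every hidden element of $G$ lies
in $\Delta$. So by Margulis's theorem,
$$\nu(h)\ \leq\ \nu(g_{loc})\ \leq\ [\Delta:\Gamma]\ <\ \infty.$$
Moreover $\nu(h)=\nu(g_{loc})$ whenever the lift of $h$ is
$\Delta$-invariant, since $I_h$ then contains every hidden element of
$G$.

It remains to find many $\Delta$-invariant metrics. The discrete group
$\Delta$ acts properly on $X$, and its nontrivial elements have nowhere
dense fixed sets. So some small ball has pairwise disjoint
$\Delta$-translates. Change $g_{loc}$ on a compact subset of this ball so
that the scalar curvature is positive somewhere, and copy the change to
all translates. Call the result $h_1$. The metrics
$h_t=(1-t)g_{loc}+th_1$, $0\leq t\leq1$, are $\Delta$-invariant. The
homothety invariant
$$\vol(M,h_t)^{2/n}\,\max_M\scal(h_t)$$
is continuous in $t$, negative at $t=0$ and positive at $t=1$. It
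therefore takes uncountably many values.

\runin{Arithmetic case.}
If $\nu(h)=\infty$, then $[I_h:\Gamma]=\infty$, and $h\sim g_{loc}$ by
\eqref{eq:mostow}. The converse is Proposition \ref{prop:exist}, since
$\Delta\cap G^0$ is dense in $G^0$. \qed

\section{Examples}

The proof of Theorem \ref{thm:dichotomy} uses Lemma \ref{lem:test} twice.
Two examples show what each use excludes.

\runin{A product.}
Let $M_1$ and $M_2$ be closed hyperbolic manifolds, and perturb the
metric of $M_2$ so that its universal cover has discrete isometry group.
For $M_1\times M_2$ the adjoint representation kills $\pi_1(M_2)$, so
Step 1 fails.

\runin{A solvmanifold.}
Let $\Gamma=\Z^2\rtimes\Z$ be a lattice in $\Sol=\R^2\rtimes\R$, with a
left-invariant metric, so that $I^0=\Sol$. Here $\Ad$ is a discrete
embedding of $\Gamma$. But $\mathfrak a=\R^2$ and $\pi_0$ kills $\Z^2$,
so Lemma \ref{lem:limit} and Step 2 fail.

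\end{document}
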